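# Optimal Differentially Private Call Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many shares a jointly $(\varepsilon,\delta)$-differentially private call auction must lose and how much inventory it must hold. Consider a market with $V$ prices and $m$ agents on its smaller side, a failure probability $\alpha$, and any $0\le\delta\le\min\{\varepsilon/2,m^{-1.1}\}$. The optimal loss is of order
$$\min\Big\{m,\ \frac{\ln(V/\alpha)}{\varepsilon},\ \frac{\kappa\ln(\varepsilon/\delta)}{\varepsilon}\Big\},\qquad \kappa=\max\{1,\log^*V-\log^*(\varepsilon/\delta)\}+O(1).$$
The optimal inventory is of order $\varepsilon^{-1}\ln\min\{1/\alpha,\varepsilon/\delta\}$, and one approximately truthful mechanism attains both bounds. The main step is an optimal private algorithm for the interior point problem, which improves the best previous sample complexity by a factor of $\ln(1/\delta)$.

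## 1 Introduction and Overview of Paper

Exchanges open and close the trading day with call auctions, in which all orders are collected and then executed at one price. Both the price and the fills reveal information about the orders. Diana, Elzayn, Kearns, Roth, Sharifi-Malvajerdi and Ziani [7] proposed to limit this leakage with joint differential privacy. Privacy has two costs here. The auction clears fewer shares than the optimum $\mathrm{OPT}$, and the exchange must absorb an imbalance between buyers and sellers, called its inventory.

With $n$ agents, $V$ prices and failure probability $\alpha$, the lottery mechanism of [7] loses $O(\varepsilon^{-1}\ln(nV/\alpha))$ shares and has inventory $O(\varepsilon^{-1}\ln(n/\alpha))$. A second mechanism replaces the dependence on $n$ by a term of order $\sqrt{\mathrm{OPT}\ln(1/\alpha)}$, and Theorem 3 of [7] essentially achieves the better of the two. The lower bound there is $\Omega(1/\varepsilon)$ on the expected loss, for one choice of $n$ and $V$. This leaves open the right dependence on $n$, $V$, $\alpha$ and $\delta$, as well as the least possible inventory. We settle these questions.

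**Outline and Summary of Results:**

1. **An optimal interior point algorithm.** Choosing a price is equivalent to privately finding a number between the smallest and largest entries of a data set. In Section 3.1 we do this with $O(\varepsilon^{-1}\log^*V\cdot\ln(\varepsilon/\delta))$ entries and no probability of error. The best previous bound known to us is of order $\varepsilon^{-1}\log^*V\cdot\ln^2(1/\delta)$ [6].
2. **An optimal call auction.** In Section 3.2 we give a mechanism whose loss and inventory depend on neither $n$ nor $\mathrm{OPT}$. It improves on [7] already for $\delta=0$. Section 4 shows that it is individually rational and approximately truthful.
3. **Matching lower bounds.** In Section 3.3 we show that the inventory is optimal for all $\delta\le\varepsilon/2$. The loss is optimal if, in addition, $\delta\le m^{-1.1}$ or $\delta\le\varepsilon(\log^*V)^{-1.1}$. In one narrow range of larger $\delta$, our loss bounds may differ by a factor $O(\log\log^*V)$, and we do not close that gap.

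**Related Work:** The model and the idea of rationing by a private threshold on lottery numbers are from [7]. There the lottery numbers are fixed. We draw them at random and choose the threshold by the continuous exponential mechanism, as in private quantile estimation [17]. Private pricing in double auctions is also studied in [5]. The description of clearing prices as order statistics of the pooled bids is classical; see [20].

Bun, Nissim, Stemmer and Vadhan [4] introduced the interior point problem and proved that it requires $\Omega(\log^*V)$ entries; see also [1]. Upper bounds exponential in $\log^*V$ appear in [3, 4]. Kaplan, Ligett, Mansour, Moni Naor and Stemmer [13] reached $\widetilde O((\log^*V)^{1.5})$ by recursing along a heavy path in a binary tree. Cohen, Lyu, Nelson, Sarlós and Stemmer [6] made the dependence nearly linear by removing slices of random size from the data. Their analysis multiplies $\varepsilon$ by $\ln(1/\delta)$, which is the source of their second logarithm. Their bound is the one quoted in recent work [12, 14].

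We use the recursion of [13] and the random slices of [6]. Our new ingredient is a buffer after each slice, together with an analysis that multiplies the privacy parameter by only a constant.

Our lower bound on the loss uses known techniques: packing [10], and the hard distribution of [4] with repeated entries (see also the survey [19]). Stemmer and Tsfadia [18] obtain a bound of the same shape for a different learning problem.

## 2 Model and Preliminaries

### 2.1 Model

There are $n^s\ge1$ sellers and $n^b\ge1$ buyers, each trading at most one share. Put $n=n^s+n^b$ and $m=\min\{n^s,n^b\}$. The valuations $v_i^s$ and $v_j^b$ lie in $P=\{1,\dots,V\}$, where $V\ge2$. Write
$$S(p)=|\{i:v_i^s\le p\}|,\quad B(p)=|\{j:v_j^b\ge p\}|,\quad \Pi(p)=\min\{S(p),B(p)\},\quad \mathrm{OPT}=\max_{p\in P}\Pi(p).$$
The agents counted by $S(p)$ and $B(p)$ are *willing* at $p$. A mechanism announces one price $p$ to all agents and tells each agent its own allocation $a_i^s$ or $a_j^b$ in $\{0,1\}$. Only willing agents may be allocated a trade.

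**Definition 1** (Payoff and inventory [7]). The *payoff* of a mechanism $\mathcal M$ is $\Pi(\mathcal M)=\min\{\sum_i a_i^s,\sum_j a_j^b\}$. Its *loss* is $\mathrm{OPT}-\Pi(\mathcal M)$, and its *inventory* is $I(\mathcal M)=|\sum_i a_i^s-\sum_j a_j^b|$.

For integers $L,I\ge0$, call $\mathcal M$ *$(L,I,\alpha)$-accurate* if on every input, with probability at least $1-\alpha$, its loss is at most $L$ and its inventory is at most $I$.

### 2.2 Differential Privacy

**Definition 2** ([8, 15]). An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-differentially private* (DP) if
$$\Pr[\mathcal M(D)\in E]\le e^\varepsilon\Pr[\mathcal M(D')\in E]+\delta$$
for all events $E$ and all inputs $D,D'$ that differ in one entry. It is *$(\varepsilon,\delta)$-jointly DP* if this holds for all events determined by the outputs of the agents whose entries are unchanged.

Throughout, $0<\varepsilon\le1$, $0\le\delta\le\varepsilon/2$ and $0<\alpha\le1/4$. All implied constants are absolute. Put $\eta=\delta/\varepsilon$. For $\delta>0$, let
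$$\theta_0=1/\eta,\qquad \theta_{j+1}=2^{\theta_j},\qquad \kappa=\min\{j\ge1:V\le\theta_j\}.$$
Thus $\kappa\le\log^*V$, and $\kappa=1$ whenever $V\le2^{\varepsilon/\delta}$. Our bounds are expressed through
$$\Lambda^+=\frac1\varepsilon\min\Big\{\ln\frac V\alpha,\ \kappa\ln\frac1\eta,\ \frac1\eta\Big\},\qquad
\Lambda^-=\frac1\varepsilon\min\Big\{\ln\frac V\alpha,\ \kappa\ln\Big(1+\frac1{\kappa\eta}\Big)\Big\},$$
$$\Gamma=\frac1\varepsilon\min\Big\{\ln\frac1\alpha,\ \ln\frac1\eta\Big\}.$$
When $\delta=0$, the terms containing $\eta$ are read as $+\infty$. Note that $\Gamma\le\min\{\Lambda^-,\Lambda^+\}$. Appendix A collects the privacy tools we use.

## 3 Private Call Auction Mechanisms

We first give the interior point algorithm, then the auction built on it, and then the lower bounds. Reports are taken to be truthful until Section 4.

### 3.1 A Private Interior Point via Buffered Slicing

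An *interior point* of a data set $D$ is a number $y$ with $\min D\le y\le\max D$. In this subsection $\delta>0$. For a sufficiently large absolute constant $C_0$, set
$$T=\lceil C_0\ln(\kappa/\eta)\rceil,\qquad n_0=24\kappa T.$$
Data points carry distinct labels, which break ties in every ordering.

**Levels.** Shift the domain to $X_1=\{0,\dots,V-1\}$. Put $h_j=\lceil\log_2|X_j|\rceil$ and $X_{j+1}=\{0,\dots,h_j\}$. Since $|X_{j+1}|\le\log_2|X_j|+2$, induction gives $|X_j|\le4\theta_{\kappa+1-j}$. In particular, $|X_{\kappa+1}|\le4/\eta$.

For $j\le\kappa$, the dyadic intervals of $\{0,\dots,2^{h_j}-1\}$ form a binary tree whose root has depth $0$. The *heavy path* of a data set $D_j$ over $X_j$ runs from the root to a leaf. It always enters the child containing more points, and goes left on ties. The *depth* of a point is the depth of the last node on this path that contains it. A point is *left* if its value is at most the path's leaf, and *right* otherwise.

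**Candidates.** Each candidate belongs to a level, and has a *balance* and a *representative*.

- An internal node at level $j\le\kappa$ has as balance the smaller of the numbers of points of $D_j$ in its two children. Its representative is the largest element of its left child.
- A leaf at level $j\le\kappa$ has as balance its multiplicity in $D_j$. It represents itself.
- At level $\kappa+1$, each $y\in X_{\kappa+1}$ is a candidate and represents itself. Its balance is the smaller of the numbers of points of $D_{\kappa+1}$ that are $\le y$ and $\ge y$.

If a candidate at level $j$ has positive balance, its representative is an interior point of $D_j$. Let $\beta_j$ be the largest balance at level $j$. The *score* of a candidate $u$ at level $j$ is
$$s(u)=\Big(\min\big\{\mathrm{balance}(u),\ 2T-\max_{i<j}\beta_i\big\}\Big)_+,$$
where $(z)_+=\max\{z,0\}$ and an empty maximum is $0$.

**Peeling.** Each point will lie in one of $T$ buckets. To *peel* in a given order means to make the following cuts, with independent sizes. A cut that runs out of points removes all those available.

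- *Main cut.* Draw an integer $\omega\ge0$ with probability proportional to $2^{-|\omega-5T|}$. Remove the first $\omega$ remaining points.
- *Bucket cuts.* For $c=1,\dots,T$, draw an integer $\omega\ge0$ with probability $2^{-\omega-1}$. Remove the first $\omega$ remaining points of bucket $c$.

> **Algorithm 1: Interior Point via Buffered Slicing ($\mathcal A$)**
>
> **Input:** a data set $D_1$ over $X_1$.
>
> 1. *Buckets.* Put each point in an independent, uniformly random bucket, which it keeps throughout.
> 2. *Descent.* For $j=1,\dots,\kappa$, compute the heavy path of $D_j$ and the depths of its points. Peel in order of decreasing depth. Then peel in order of increasing depth, and let $H_j$ be the set removed by this second main cut. Let $D_{j+1}$ consist of the remaining points, with their depths as values.
> 3. *Sides.* For each $j\le\kappa$, independently draw $\sigma_j\in\{\text{left},\text{right}\}$. A side containing $a$ points of $H_j$ has probability proportional to $2^a$.
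> 4. *Selection.* Among the candidates of positive score at all levels, draw $u$ with probability proportional to $2^{s(u)}$. If there is none, output $0$. Let $j$ be the level of $u$ and $y_j$ its representative.
> 5. *Ascent.* For $i=j-1,\dots,1$, let $y_i$ be the $\sigma_i$ endpoint of the node of depth $\min\{y_{i+1}+1,h_i\}$ on the heavy path of $D_i$. Output $y_1$.

Let $\mathcal A^*$ run $\mathcal A$ and replace its output by $\min D_1$ if that output is not an interior point.

**Claim 1.** On data sets of $n_0$ points, $\mathcal A^*$ is $(\ln2560,\eta)$-DP.

To see the purpose of the buckets, compare runs with and without an extra point $x$. If $x$ falls inside a cut, enlarging that cut by one makes the two runs merge. If a cut ends exactly where $x$ would be, there are two ways to continue, one removing $x$ and one keeping it. The likelihood ratio grows with the number of these ambiguities, and about $\ln(1/\eta)$ of them can occur with probability $\eta$.

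The run without $x$, however, does not depend on the bucket of $x$. The likelihood ratio therefore involves only the *average* number of ambiguities over the $T$ buckets. This average is bounded by a constant except with probability $2^{-T}$. The proof is in Appendix B.1, and subsampling then gives the following theorem (Appendix B.2).

**Theorem 1** (Interior point). Let $\delta>0$. There is an integer
$$N_0=O\Big(\frac1\varepsilon\min\Big\{\kappa\ln\frac1\eta,\ \frac1\eta\Big\}\Big)$$
such that for every $N\ge N_0$, some $(\varepsilon,\delta)$-DP algorithm on multisets of $N$ elements of $P$ always outputs an interior point.

### 3.2 A Private Call Auction Mechanism via Random Lottery Numbers

Sort the valuations of all agents as $w_1\le\dots\le w_n$. Put $w_i=1$ for $i\le0$ and $w_i=V$ for $i>n$. For $r\ge1$, the *window* $W_r$ is the multiset $\{w_{n^b-r+1},\dots,w_{n^b+r}\}$.

**Lemma 1.** Changing one valuation replaces at most one element of $W_r$. Every interior point $p\in P$ of $W_r$ satisfies $\Pi(p)\ge\mathrm{OPT}-r$.

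Set $r=\lceil N_0/2\rceil$ and $R=\lceil\frac2\varepsilon\ln\frac9\eta\rceil$, with $r=R=\infty$ when $\delta=0$.

> **Algorithm 2: Private Call Auction with Random Lottery Numbers ($\mathcal M$)**
>
> **Input:** the valuations and the parameters $\varepsilon,\delta,\alpha$.
>
> 1. *Price.* If $r\le\frac2\varepsilon\ln\frac{2V}\alpha$, obtain $p$ by running the algorithm of Theorem 1 on $W_r$. Otherwise draw $p$ with probability proportional to $e^{\varepsilon\Pi(p)/2}$.
> 2. *Lottery.* Give every agent an independent uniform number in $[0,1]$.
> 3. *Thresholds.* Let $S(p,\tau)$ count the willing sellers whose number is at most $\tau$, and let $f^s(\tau)=|S(p,\tau)-\Pi(p)|$. Draw $\tau^s\in[0,1]$ with density proportional to $e^{-\varepsilon f^s(\tau)/2}\,\mathbf 1[f^s(\tau)\le R]$. Define $f^b$ and draw $\tau^b$ in the same way for the buyers.
> 4. *Allocation.* An agent trades if it is willing at $p$ and its number is at most the threshold of its side.

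**Claim 2.** Algorithm 2 is $(3\varepsilon,3\delta)$-jointly DP.

**Theorem 2** (Payoff and inventory of Algorithm 2). Let $\Delta=\min\{\frac2\varepsilon\ln\frac{48}\alpha,\,R\}$. On every input, with probability at least $1-\alpha$, both of the following hold.

1. Payoff:
$$\Pi(\mathcal M)\ \ge\ \mathrm{OPT}-\min\Big\{\frac2\varepsilon\ln\frac{2V}\alpha,\ r\Big\}-\Delta\ =\ \mathrm{OPT}-O(\Lambda^+).$$
2. Inventory:
$$I(\mathcal M)\le2\Delta=O(\Gamma).$$

**Remark 1.** Running the mechanism with $(\varepsilon/3,\delta/3)$ leaves $\eta$ and $\kappa$ unchanged. The same asymptotic bounds therefore hold under $(\varepsilon,\delta)$-joint privacy.

Claim 2 is proved in Appendix B.3. Lemma 1 and Theorem 2 are proved in Appendix C.

### 3.3 A Lower Bound

**Theorem 3** (Lower bound on loss and inventory). For any $n^s$, $n^b$ and $V$, suppose an $(\varepsilon,\delta)$-jointly DP mechanism is $(L,I,\alpha)$-accurate with $L\le m/4$. Then
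$$1+L=\Omega(\Lambda^-)\qquad\text{and}\qquad1+I=\Omega(\Gamma).$$

Some restriction on $L$ is needed, because a mechanism that never trades has loss at most $m$ and no inventory. The proof is in Appendix D. Combining the bounds gives our main result.

**Theorem 4** (Optimal loss and inventory). Suppose $\delta\le m^{-1.1}$ or $\delta\le\varepsilon(\log^*V)^{-1.1}$. Let $L^*$ be the least loss that an $(\varepsilon,\delta)$-jointly DP mechanism can guarantee on every input with probability $1-\alpha$. Then
$$1+L^*=\Theta\Big(\min\Big\{m,\ \frac{\ln(V/\alpha)}\varepsilon,\ \frac{\kappa\ln(\varepsilon/\delta)}\varepsilon\Big\}\Big).$$
A loss of this order is attained with inventory $O(\Gamma)$. Every $(L,I,\alpha)$-accurate private mechanism with $L\le m/4$ has $1+I=\Omega(\Gamma)$.

*Proof.* For the upper bounds, use Remark 1 or the mechanism that never trades. The inventory lower bound is part of Theorem 3.

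The lower bound on $L^*$ is trivial if $L^*>m/4$. Otherwise Theorem 3 applies, and it remains to compare the terms involving $\eta>0$. If $\eta\le\kappa^{-1.1}$, then $1/(\kappa\eta)\ge\eta^{-1/11}$, so
$$\kappa\ln\Big(1+\frac1{\kappa\eta}\Big)\ge\frac\kappa{11}\ln\frac1\eta.$$
If $\eta>\kappa^{-1.1}$, the hypothesis forces $\delta\le m^{-1.1}$. Then $m\le(\varepsilon\eta)^{-1/1.1}\le\min\{\kappa/\varepsilon,1/\delta\}$. Since $\ln(1+z)\ge\min\{1,z\}\ln2$, we get $\frac\kappa\varepsilon\ln(1+\frac1{\kappa\eta})\ge m\ln2$. ∎

**Remark 2.** The exponent $1.1$ can be any constant above $1$. The bounds $\Lambda^+$ and $\Lambda^-$ also agree up to constants when $\eta\ge1/\kappa$. In the remaining range $\kappa^{-1.1}<\eta<1/\kappa$ their ratio is $O(\ln\kappa)$, and we do not know the exact order there.

**Remark 3.** Theorem 4 with $\alpha=1/4$ also gives the optimal *expected* loss. For the upper bound, integrate the exponential tails of the price and threshold steps. For the lower bound, apply Markov's inequality.

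### 3.4 Connections to the Private Learning Literature

Theorem 1 and Lemma 7 (Appendix D) determine the sample complexity of the interior point problem itself. If $V\ge\varepsilon/\delta$ and $\delta\le\varepsilon(\log^*V)^{-1.1}$, it is
$$\Theta\big(\varepsilon^{-1}\kappa\ln(\varepsilon/\delta)\big)$$
for every failure probability in $[0,1/4]$. The reductions of [4] carry the improved upper bound over to releasing threshold queries and to properly learning thresholds.

## 4 Strategic Framework

A seller's utility is $a_i^s(p-v_i^s)$ and a buyer's is $a_j^b(v_j^b-p)$. A mechanism is *$\gamma$-approximately dominant-strategy truthful* if, whatever the others report, no misreport raises an agent's expected utility by more than $\gamma$. The incentive argument of [7] applies to Algorithm 2.

**Claim 3** (Individual rationality and approximate truthfulness). In Algorithm 2, a truthful agent has nonnegative utility in every outcome. The mechanism is $\gamma$-approximately dominant-strategy truthful for $\gamma=(e^{3\varepsilon}-1+3\delta)V$.

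The proof is in Appendix E.

## References

1. N. Alon, R. Livni, M. Malliaris, S. Moran. Private PAC learning implies finite Littlestone dimension. STOC 2019.
2. B. Balle, G. Barthe, M. Gaboardi. Privacy amplification by subsampling: tight analyses via couplings and divergences. NeurIPS 2018.
3. A. Beimel, K. Nissim, U. Stemmer. Private learning and sanitization: pure vs. approximate differential privacy. RANDOM 2013.
4. M. Bun, K. Nissim, U. Stemmer, S. Vadhan. Differentially private release and learning of threshold functions. FOCS 2015.
5. Z. Chen, T. Ni, H. Zhong, S. Zhang, J. Cui. Differentially private double spectrum auction with approximate social welfare maximization. arXiv:1810.07873.
6. E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Õptimal differentially private learning of thresholds and quasi-concave optimization. STOC 2023.
7. E. Diana, H. Elzayn, M. Kearns, A. Roth, S. Sharifi-Malvajerdi, J. Ziani. Differentially private call auctions and market impact. arXiv:2002.05699.
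8. C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
9. C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.
10. M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
11. J. Hsu, Z. Huang, A. Roth, T. Roughgarden, Z. S. Wu. Private matchings and allocations. STOC 2014.
12. J. Imola, F. Boninsegna, H. Keller, A. Aamand, A. Roy Chowdhury, R. Pagh. Differentially private quantiles with smaller error. arXiv:2505.13662.
13. H. Kaplan, K. Ligett, Y. Mansour, M. Naor, U. Stemmer. Privately learning thresholds: closing the exponential gap. COLT 2020.
14. D. Karni, E. Tsfadia. Private component-by-component learning. arXiv:2610.05102.
15. M. Kearns, M. Pai, A. Roth, J. Ullman. Mechanism design in large games: incentives and privacy. *American Economic Review* 104(5), 2014.
16. F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
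17. A. Smith. Privacy-preserving statistical estimation with optimal convergence rates. STOC 2011.
18. U. Stemmer, E. Tsfadia. Refuting the log-star conjecture for private learning. arXiv:2611.39890.
19. S. Vadhan. The complexity of differential privacy. In *Tutorials on the Foundations of Cryptography*, 2017.
20. P. Wurman, W. Walsh, M. Wellman. Flexible double auctions for electronic commerce: theory and implementation. *Decision Support Systems* 24, 1998.

## Appendix A: Differential Privacy Tools

- **Exponential mechanism [16].** If changing one entry changes each $U(y)$ by at most $1$, then sampling $y$ in proportion to $e^{\varepsilon U(y)/2}$ is $(\varepsilon,0)$-DP. On a finite range $P$, the result satisfies $U(y)\ge\max U-\frac2\varepsilon\ln(|P|/a)$ with probability at least $1-a$.
- **Composition [9].** Under adaptive composition, the parameters $\varepsilon$ add, and so do the parameters $\delta$.
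- **Billboard lemma [11].** If each agent's output is a function of its own entry and of the output of an $(\varepsilon,\delta)$-DP algorithm, then the mechanism is $(\varepsilon,\delta)$-jointly DP.
- **Subsampling [2].** Running an $(\varepsilon_0,\delta_0)$-DP algorithm on $n_0$ of $N$ entries, sampled without replacement, is $\big(\ln(1+\frac{n_0}N(e^{\varepsilon_0}-1)),\ \frac{n_0}N\delta_0\big)$-DP.
- **Group privacy.** If $D$ and $D'$ differ in at most $g$ entries, iterating Definition 2 gives
$$\Pr[\mathcal M(D)\in E]\le e^{g\varepsilon}\Pr[\mathcal M(D')\in E]+\eta(e^{g\varepsilon}-1).\tag{1}$$
Under joint privacy, this holds for events determined by the outputs of the unchanged agents.

We also need a truncated exponential mechanism, in the spirit of the choosing mechanism of [3].

**Lemma 2.** Let $\lambda>0$, and let $s,s'$ be nonnegative integer-valued functions on a measure space with $|s-s'|\le1$. Let $\mu,\mu'$ be probability measures with densities proportional to $e^{\lambda s}\mathbf 1[s\ge1]$ and $e^{\lambda s'}\mathbf 1[s'\ge1]$. Then for every event $E$,
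$$\mu(E)\le e^{2\lambda}\mu'(E)+\mu(s=1)+\mu'(s'=1).$$

*Proof.* Let $Z,Z'$ be the normalizing constants, and put $a=\mu(s=1)$ and $a'=\mu'(s'=1)$. On $\{s\ge2\}$ we have $s'\ge s-1\ge1$, so $Z(\mu(E)-a)\le e^\lambda Z'\mu'(E)$. In the same way, $Z'(1-a')\le e^\lambda Z$. Hence $(1-a')(\mu(E)-a)\le e^{2\lambda}\mu'(E)$, which implies the claim. ∎

## Appendix B: Proofs of Privacy Guarantees

### B.1 Proof of Claim 1

Put $\xi=(\kappa^2T+1/\eta)2^{-T}$. Number all cuts of the descent in the order they are made. Let $\omega=(\omega_t)$ be the vector of their sizes, and let $\pi$ be its law. This law does not depend on the data. Changing one coordinate of $\omega$ by one changes $\pi(\omega)$ by a factor of at most $2$. The data, the buckets and $\omega$ together determine the descent.

Call $\omega$ *regular* if, in every peel, the main cut has size in $[4T,6T]$ and the bucket cuts have total size at most $4T$. Call $\sigma_j$ *supported* if $H_j$ contains a point on side $\sigma_j$.

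**Lemma 3.** The vector $\omega$ is irregular with probability at most $4\kappa2^{-T}$. If $\omega$ is regular and $|D_1|\ge n_0-1$, then:

(a) some candidate has score at least $T$;

(b) all sides are supported, except with probability at most $\kappa2^{-T}$;

(c) if a candidate of positive score at level $j$ is selected and $\sigma_1,\dots,\sigma_{j-1}$ are supported, then $y_i$ is an interior point of $D_i$ for every $i\le j$.

*Proof.* A main cut has size outside $[4T,6T]$ with probability at most $2^{-T}$. A bucket cut satisfies $\mathbb E(3/2)^{\omega_t}=2$. So the bucket cuts of one peel total more than $4T$ with probability at most $2^T(2/3)^{4T}\le2^{-T}$. There are $2\kappa$ peels, which gives the first statement.

A regular descent removes at most $20\kappa T$ points. Hence $|D_{\kappa+1}|\ge2T$, and $|H_j|\ge4T$ for all $j$.

(a) A median of $D_{\kappa+1}$ has balance at least $T$. Take the first level $j$ with $\beta_j\ge T$. Its best candidate has score at least $T$.

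(b) An unsupported side is drawn at level $j$ with probability at most $1/(1+2^{4T})$.

(c) The statement holds for $i=j$. Suppose that $y_{i+1}$ is an interior point of $D_{i+1}$. Every node on the heavy path of $D_i$ contains a point of $D_i$. If $y_{i+1}=h_i$, then $y_i$ is the path's leaf, which is a data value.

Otherwise, let $v$ be the path node of depth $y_{i+1}+1$, and take $z\in H_i$ on side $\sigma_i$. The depth of $z$ is at most $\min D_{i+1}\le y_{i+1}$, so $z$ lies outside $v$, on side $\sigma_i$. The $\sigma_i$ endpoint of $v$ therefore lies between $z$ and a data point in $v$. ∎

**Pairing the runs.** Fix a data set $D$ of $n_0-1$ points, the buckets of those points, and one more point $x$. We compare runs on $D$ with runs on $D+x$.

In a run on $D$, follow $x$ *passively*. At each level, give it the depth determined by the heavy path of $D_j$, and use that depth as its next value. The passive point is never removed and affects nothing.

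Let $\rho_t$ be the number of points available to cut $t$ that precede the passive $x$ in the order of that cut. All remaining points are available to a main cut, and the remaining points of its bucket are available to a bucket cut. The number $\rho_t$ depends only on $\omega_1,\dots,\omega_{t-1}$. It does not involve a bucket for $x$. Say that cut $t$ *touches* $x$ if $\omega_t=\rho_t$, and *passes* $x$ if $\omega_t>\rho_t$.

For a bucket $c$, let $\mathcal C_c$ consist of all main cuts and all cuts of bucket $c$, so $|\mathcal C_c|=4\kappa$. Given a size vector $\omega'$, run the descent on $D$ with sizes $\omega'$ and find the first cut in $\mathcal C_c$ that passes $x$. Let $\varphi_c(\omega')$ be $\omega'$ with that coordinate decreased by one. If there is no such cut, let $\varphi_c(\omega')=\omega'$.

**Lemma 4.** Every $\omega$ satisfies $1\le|\varphi_c^{-1}(\omega)|\le4\kappa+1$ for every $c$. With probability at least $1-2^{-T}$ over $\omega\sim\pi$,
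$$\frac1T\sum_{c=1}^T|\varphi_c^{-1}(\omega)|\le10.\tag{2}$$

*Proof.* Consider the run on $D$ with sizes $\omega$. Increasing the size of the first passing cut in $\mathcal C_c$ by one gives a preimage of $\omega$. If no cut in $\mathcal C_c$ passes $x$, then $\omega$ is its own preimage.

Any other preimage arises by increasing a cut $t\in\mathcal C_c$ that touches $x$ and is preceded by no passing cut in $\mathcal C_c$. Let $J_c$ be the number of such cuts. Then $|\varphi_c^{-1}(\omega)|\le1+J_c\le1+4\kappa$.

Now look only at the cuts of bucket $c$. Let $K_c$ count those that touch $x$ before any of them has passed $x$. The bucket cuts counted by $J_c$ are also counted by $K_c$.

After a main cut counted by $J_c$, the point $x$ precedes all remaining points. The next cut in $\mathcal C_c$ is the cut of bucket $c$ in the same peel, and it has $\rho_t=0$. It either touches $x$ and is counted by $K_c$, or it is the first passing cut in $\mathcal C_c$. Hence
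$$J_c\le2K_c+1.$$

Reveal the sizes in order, and maintain a product that starts at $1$. At each bucket cut such that no earlier cut of the same bucket passed $x$, multiply by $3/2$ if the cut touches $x$ and by $1/2$ if it passes $x$. Given the past, each of these events has probability $2^{-\rho_t-1}$. The product is therefore a martingale with mean $1$.

Each bucket contributes at most one factor $1/2$, so the final product is at least $(3/2)^{\sum_cK_c}2^{-T}$. By Markov's inequality,
$$\Pr\Big[\sum_cK_c\ge4T\Big]\le2^T(2/3)^{4T}\le2^{-T}.$$
Outside this event, the left side of (2) is at most $2+\frac2T\sum_cK_c\le10$. ∎

Let $Q_\omega$ be the output law of $\mathcal A$ on $D$ with sizes $\omega$. Let $Q'_{c,\omega'}$ be its output law on $D+x$ with sizes $\omega'$ and with $x$ in bucket $c$.

**Lemma 5.** If $\omega=\varphi_c(\omega')$ is regular, then for every event $E$,
$$Q_\omega(E)\le8Q'_{c,\omega'}(E)+O(\xi),\qquad Q'_{c,\omega'}(E)\le8Q_\omega(E)+O(\xi).$$

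*Proof.* Primes refer to the run on $D+x$. Call the coordinate at which $\omega$ and $\omega'$ differ, if there is one, the *decrement*. Let $j^*$ be the first level with $\beta_{j^*}\ge2T$ in the run on $D$, or $\kappa+1$ if there is none.

*Step 1: the descents agree up to level $j^*$.* We show by induction that at the start of each level $j\le j^*$, one of the following holds:

- the decrement has occurred, and $D'_j=D_j$;
- the decrement has not occurred, and $D'_j=D_j+x$, where $x$ has its passive value.

Along the way we obtain two more facts for every $j<j^*$.

(i) The set $H'_j$ is $H_j$ or $H_j+x$, and each point of $H_j$ has the same side in both runs.

(ii) For every $d\le\max D_{j+1}$, the two heavy paths at level $j$ share their node of depth $\min\{d+1,h_j\}$.

Let $j<j^*$. Under the first alternative, level $j$ is identical in the two runs. Under the second there are two cases.

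*The heavy paths coincide.* Then all depths, sides and orders agree. A cut outside $\mathcal C_c$ removes the same points in both runs. So does a cut $t\in\mathcal C_c$ with $\omega'_t\le\rho_t$, made while $x$ is still present.

The first cut in $\mathcal C_c$ with $\omega'_t>\rho_t$ is the decrement, so $\omega'_t=\omega_t+1$ there. In the run on $D+x$, it removes $x$ together with exactly the points that it removes in the run on $D$. After it the runs coincide. This gives the induction step, (i) and (ii).

*The heavy paths differ.* Let $v$ be their last common node. Then $x\in v$, and the numbers of points of $D_j$ in the two children of $v$ differ by at most one. Since $\beta_j\le2T-1$, the node $v$ contains at most $4T-1$ points of $D_j$.

Each point outside $v$ has the same depth and side in both runs, and its depth is less than that of $v$. In order of decreasing depth, the points in $v$ therefore come first in both runs.

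At the first main cut $t$ of this level, $\omega'_t\ge\omega_t\ge4T>\rho_t$. So this cut is the decrement. In both runs it removes all points in $v$, and it removes the same points outside $v$. After it the runs coincide, and every value in $D_{j+1}$ is less than the depth of $v$. This again gives the induction step, (i) and (ii).

*Step 2: the random choices have close laws.* At levels up to $j^*$, each balance in the run on $D+x$ exceeds the corresponding balance on $D$ by $0$ or $1$. So the scores at these levels differ by at most $1$. If $j^*\le\kappa$, then $\beta'_{j^*}\ge\beta_{j^*}\ge2T$, and all scores at later levels vanish in both runs.

In either run, a tree has at most $n_0$ nonempty leaves and fewer than $n_0$ nodes with two nonempty children. So at most $2\kappa n_0+4/\eta$ candidates have positive score. By Lemma 3(a), each run has a candidate of score at least $T-1$. Hence each run selects a candidate of score $1$ with probability $O(\xi)$.

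By Lemma 2 with $\lambda=\ln2$, the two laws of the selected candidate are within a factor $4$ of each other, up to an additive $O(\xi)$.

The point $x$ belongs to at most one set $H'_j$. So by (i), the two laws of $(\sigma_1,\dots,\sigma_{j^*-1})$ are pointwise within a factor $2$. Let $\chi$ consist of the selected candidate and these sides, and let $\mu,\mu'$ be its laws in the two runs. Given the descent, the candidate and the sides are independent. Hence for all events $F$,
$$\mu(F)\le8\mu'(F)+O(\xi),\qquad\mu'(F)\le8\mu(F)+O(\xi).$$

*Step 3: equal choices give equal outputs.* The two outputs are deterministic functions $\Phi(\chi)$ and $\Phi'(\chi)$. Let $G$ be the set of $\chi$ whose candidate has positive score and whose sides are supported, both in the run on $D$. By Lemma 3(b), $\mu(G^c)=O(\xi)$.

For $\chi\in G$, Lemma 3(c) gives $y_{i+1}\le\max D_{i+1}$ throughout the ascent. By (ii), the two ascents use the same nodes, so $\Phi(\chi)=\Phi'(\chi)$. Therefore
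$$\mu(\Phi\in E)\le\mu(\Phi'\in E)+O(\xi)\le8\mu'(\Phi'\in E)+O(\xi),$$
$$\mu'(\Phi'\in E)\le8\mu(\Phi'\in E)+O(\xi)\le8\mu(\Phi\in E)+O(\xi).\qquad∎$$

*Proof of Claim 1.* We keep the buckets of $D$ fixed. For a given $c$, choose one preimage $\omega'$ under $\varphi_c$ of each regular $\omega$. These preimages are distinct, and $\pi(\omega)\le2\pi(\omega')$. Lemmas 3 and 5 give
$$\sum_\omega\pi(\omega)Q_\omega(E)\le16\sum_{\omega'}\pi(\omega')Q'_{c,\omega'}(E)+O(\xi).$$
Averaging over $c$ yields
$$\Pr[\mathcal A(D)\in E]\le16\Pr[\mathcal A(D+x)\in E]+O(\xi).\tag{3}$$

For the other direction, write
$$\Pr[\mathcal A(D+x)\in E]=\sum_\omega\frac1T\sum_{c=1}^T\ \sum_{\omega'\in\varphi_c^{-1}(\omega)}\pi(\omega')\,Q'_{c,\omega'}(E).$$
The vectors $\omega$ that are irregular or violate (2) have total probability at most $5\kappa2^{-T}$. They contribute at most $2(4\kappa+1)\cdot5\kappa2^{-T}=O(\xi)$. Each other $\omega$ contributes at most $10\cdot2\pi(\omega)\,(8Q_\omega(E)+O(\xi))$. Thus
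$$\Pr[\mathcal A(D+x)\in E]\le160\Pr[\mathcal A(D)\in E]+O(\xi).\tag{4}$$

Both inequalities survive averaging over the buckets of $D$. Two neighboring data sets of size $n_0$ have the form $D+x$ and $D+x'$. By (3) and (4), $\mathcal A$ is $(\ln2560,O(\xi))$-DP on such data sets.

By Lemma 3, $\mathcal A$ and $\mathcal A^*$ differ with probability $O(\xi)$ on every input. So $\mathcal A^*$ is also $(\ln2560,O(\xi))$-DP. Finally,
$$\xi/\eta\le2(\kappa/\eta)^2\,T\,2^{-T}\qquad\text{and}\qquad\kappa/\eta\ge2.$$
A large enough $C_0$ therefore makes the additive term at most $\eta$. ∎

### B.2 Proof of Theorem 1

Take $N_0=\min\{\lceil2560n_0/\varepsilon\rceil,\lceil1/\delta\rceil\}$.

If $N\ge2560n_0/\varepsilon$, sample $n_0$ entries without replacement, label them in random order, and run $\mathcal A^*$. By Claim 1 and subsampling, this is $(\varepsilon,\varepsilon\eta)$-DP. An interior point of the sample is an interior point of the input.

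If $N\ge1/\delta$, output a uniformly random entry. This is $(0,\delta)$-DP.

When $\kappa\le1/\eta$, we have $n_0=O(\kappa\ln(1/\eta))$. When $\kappa>1/\eta$, we have $1/\eta=O(\kappa\ln(1/\eta))$. In both cases $N_0$ satisfies the stated bound. ∎

### B.3 Proof of Claim 2

Put $\lambda=\varepsilon/2$ and $\ell=\lceil1/\lambda\rceil$. Note that $R>\ell$.

**Lemma 6.** Fix the valuations and $p$. For every integer $d>\ell$,
$$\Pr[f^s(\tau^s)=d]\le9\lambda e^{-\lambda d},\qquad\Pr[f^s(\tau^s)\ge d]\le12e^{-\lambda d},$$
where the probability is over the lottery and the threshold. The same holds for the buyers.

*Proof.* The numbers of the willing sellers split $[0,1]$ into intervals indexed by $i=0,\dots,S(p)$. On interval $i$ we have $f^s=|i-\Pi(p)|$. The lengths are distributed as $G_i/\sum_kG_k$, where the $G_i$ are independent exponential variables of mean $1$.

We may assume that $d\le R$ and that some index is at distance $d$ from $\Pi(p)$, since otherwise the first probability is zero. Because $0\le\Pi(p)\le S(p)$, there are then $\ell+1$ indices within distance $\ell$ of $\Pi(p)$. Let $Y$ be the sum of their $G_i$. It has a Gamma distribution, with $\mathbb E[1/Y]=1/\ell\le\lambda$.

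At most two indices are at distance $d$, and their $G_i$ are independent of $Y$. Since $\lambda\ell\le3/2$,
$$\Pr[f^s(\tau^s)=d]\le\mathbb E\left[\frac{e^{-\lambda d}\sum_{|i-\Pi(p)|=d}G_i}{e^{-\lambda\ell}\,Y}\right]\le2e^{3/2}\lambda e^{-\lambda d}\le9\lambda e^{-\lambda d}.$$
Summing over distances gives the second bound, as $9\lambda/(1-e^{-\lambda})\le12$ for $\lambda\le1/2$. ∎

*Proof of Claim 2.* The choice of price rule does not depend on the data. The first rule is $(\varepsilon,\delta)$-DP by Lemma 1 and Theorem 1. The second is an exponential mechanism.

Fix $p$ and the lottery numbers. Changing a seller's valuation moves each of $S(p,\tau)$ and $\Pi(p)$ by at most one, and never in opposite directions. Changing a buyer's valuation moves only $\Pi(p)$. So $f^s(\tau)$ changes by at most one. If $\delta=0$, the threshold $\tau^s$ is therefore $(\varepsilon,0)$-DP.

If $\delta>0$, apply Lemma 2 with $s=(R+1-f^s)_+$ and average over the lottery numbers. By Lemma 6, the additive term is at most
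$$18\lambda e^{-\lambda R}\le\varepsilon\eta=\delta.$$
So for each $p$, the sellers' numbers and $\tau^s$ together are $(\varepsilon,\delta)$-DP. The same holds for the buyers.

By composition, the price, all lottery numbers and both thresholds together are $(3\varepsilon,3\delta)$-DP. The billboard lemma completes the proof. ∎

## Appendix C: Proofs of Payoff and Inventory

*Proof of Lemma 1.* Changing one valuation deletes one entry of the sorted list, shifts a consecutive block by one position, and inserts one entry. A fixed range of positions therefore loses at most one element and gains at most one.

Let $p$ be an interior point of $W_r$. At least $n^b-r$ valuations are $\le p$, and at least $n^s-r$ are $\ge p$. These two counts equal $S(p)+n^b-B(p+1)$ and $B(p)+n^s-S(p-1)$. Hence
$$B(p+1)\le S(p)+r,\qquad S(p-1)\le B(p)+r.$$
For $p'>p$, we get $\Pi(p')\le B(p+1)\le\min\{B(p),S(p)+r\}\le\Pi(p)+r$. For $p'<p$, we get $\Pi(p')\le S(p-1)\le\min\{S(p),B(p)+r\}\le\Pi(p)+r$. ∎

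*Proof of Theorem 2.* By Lemma 1 or the accuracy of the exponential mechanism, with probability at least $1-\alpha/2$,
$$\Pi(p)\ge\mathrm{OPT}-\min\Big\{\frac2\varepsilon\ln\frac{2V}\alpha,\ r\Big\}.$$
Condition on $p$. The values $f^s(\tau^s)$ and $f^b(\tau^b)$ never exceed $R$. By Lemma 6, each exceeds $\frac2\varepsilon\ln\frac{48}\alpha$ with probability at most $\alpha/4$. Outside these events, the numbers of trading sellers and trading buyers are both within $\Delta$ of $\Pi(p)$. Both bounds follow. ∎

## Appendix D: Proof of Theorem 3

**Lemma 7.** Suppose an algorithm $\mathcal B$ on $P^N$ outputs an interior point with probability at least $1-\alpha$ on every input. Suppose also that for all $g$, all events $E$ and all inputs $x,x'$ differing in at most $g$ entries,
$$\Pr[\mathcal B(x)\in E]\le e^{2g\varepsilon}\Pr[\mathcal B(x')\in E]+\eta(e^{2g\varepsilon}-1).\tag{5}$$
Then $N=\Omega(\Lambda^-)$.

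By (1), every $(\varepsilon,\delta)$-DP algorithm satisfies (5).

*Proof.* *Packing.* On input $(1,\dots,1)$, some $v\ne1$ is output with probability at most $a=\alpha/(V-1)\le1/4$. On input $(v,\dots,v)$, it is output with probability at least $3/4$. By (5), $(e^{2N\varepsilon}-1)(a+\eta)\ge1/2$. Therefore
$$N=\Omega\big(\varepsilon^{-1}\min\{\ln(V/\alpha),\ \ln(1/\eta)\}\big).$$
This proves the lemma when $\delta=0$. It also does so when $\kappa=1$ or $\eta>1/32$, because then $\kappa\ln(1+\frac1{\kappa\eta})=O(\ln\frac1\eta)$.

*Parameters for the remaining case.* Put
$$k=\Big\lfloor\min\Big\{\frac\kappa2,\frac1{32\eta}\Big\}\Big\rfloor,\qquad g=\Big\lfloor\frac1{2\varepsilon}\ln\Big(1+\frac1{4k\eta}\Big)\Big\rfloor,\qquad q=\Big\lceil4k+\frac1\eta\Big\rceil.$$
Then $k\ge1$, and $g\ge1$ because $1/(4k\eta)\ge8$. Let $K=e^{2g\varepsilon}$, $\delta'=\eta(K-1)$ and $\zeta=K/q+\delta'$. Our choices give $\zeta\le1/(2k)$.

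Suppose a uniformly random digit in $\{0,\dots,q-1\}$ affects only one input entry of a $(\ln K,\delta')$-DP algorithm. Comparing with the run in which the digit is $0$ shows that the algorithm guesses it with probability at most $\zeta$.

*The hard distributions of [4].* Let $U_1=q$ and $U_{i+1}=q^{U_i}$. We claim that for each $i$ there is a distribution on $\{0,\dots,U_i-1\}^i$ on which every $(\ln K,\delta')$-DP algorithm finds an interior point with probability at most $i\zeta$. For $i=1$, take the uniform distribution.

For the induction step, view the next domain as the strings of $U_i$ digits in base $q$. Draw $(x_1,\dots,x_i)$ from the $i$th distribution, and independently a uniform string $z$. Let $z_a$ consist of the first $x_a$ digits of $z$, followed by zeros. The new input is $(z,z_1,\dots,z_i)$.

Take a $(\ln K,\delta')$-DP algorithm for such inputs. We may assume its output lies in the domain. Let $d$ be the length of the longest common prefix of that output and $z$. As a randomized function of $x$, the number $d$ is $(\ln K,\delta')$-DP. By induction, $\min x\le d\le\max x$ with probability at most $i\zeta$.

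If $d>\max x$, the output has guessed digit number $\max x+1$ of $z$. That digit affects only the entry $z$, so this has probability at most $\zeta$. Every interior point of the new input has $d\ge\min x$. The success probability is thus at most $(i+1)\zeta$, which proves the claim.

*Conclusion.* We have $q\le2/\eta\le\theta_1$ and $U_{i+1}\le U_i^{U_i}\le2^{2^{U_i}}$. So $U_k\le\theta_{2k-1}\le\theta_{\kappa-1}<V$, and after a shift by one the first $k$ distributions are supported in $P$.

Suppose $N\le kg$. Split the $N$ positions into $i=\min\{k,N\}$ nonempty blocks of size at most $g$. Given $i$ entries, fill each block with copies of one entry and run $\mathcal B$. By (5), this algorithm is $(\ln K,\delta')$-DP. It succeeds with probability at least $3/4>k\zeta$, a contradiction. Hence
$$N>kg\ge\frac k{4\varepsilon}\ln\Big(1+\frac1{4k\eta}\Big).$$
Either $\kappa/4\le k\le\kappa/2$, or $\frac1{64\eta}\le k\le\frac1{32\eta}$. In both cases the right side is $\Omega\big(\frac\kappa\varepsilon\ln(1+\frac1{\kappa\eta})\big)$. In the second case this uses $\kappa\ln(1+\frac1{\kappa\eta})\le1/\eta$. ∎

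*Proof of Theorem 3.* **Loss.** The price is $(\varepsilon,\delta)$-DP, because every agent sees it and there are at least two agents.

Let $N=2L+1$, so that $N\le m$. Given $x\in P^N$, create one seller and one buyer of value $x_i$ for each $i$. Give all other sellers value $V$ and all other buyers value $1$. The median of $x$ shows that $\mathrm{OPT}\ge L+1$.

No buyer is willing at a price above $\max x$, and no seller is willing at a price below $\min x$. So whenever the loss is at most $L$, the price is an interior point of $x$. Each entry of $x$ affects two agents, so (1) gives (5). By Lemma 7,
$$m\ge2L+1=\Omega(\Lambda^-).$$

**Inventory.** Let $g=4I+1$. If $g>m$, we are done, because $m=\Omega(\Lambda^-)$ and $\Lambda^-\ge\Gamma$. So assume $g\le m$.

Let $D$ be the market in which all buyers and exactly $m$ sellers have value $1$, and any other sellers have value $2$. Here $\mathrm{OPT}=m$. When the accuracy guarantee holds, the price is $1$ and at least $3m/4$ of the $m$ sellers of value $1$ trade.

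Choose a uniformly random set $G$ of $g$ of those sellers. Given any accurate outcome, Markov's inequality shows that at least half of $G$ trades with probability at least $1/2$. So we can fix $G$ such that, with probability at least $3/8$, the outcome is accurate and at least half of $G$ trades. On this event,
$$Y:=\sum_{i\notin G}a_i^s-\sum_ja_j^b\ \le\ I-g/2\ <\ -I.$$

Let $D'$ be $D$ with the values in $G$ raised to $2$. On $D'$, if the price is $1$, then no member of $G$ trades and $|Y|$ is the inventory. If the price is at least $2$, then no buyer trades and $Y\ge0$. Hence $\Pr[Y<-I]\le\alpha$ on $D'$.

The variable $Y$ depends only on the outputs of agents outside $G$. By (1),
$$3/8\le e^{g\varepsilon}\alpha+\eta(e^{g\varepsilon}-1).$$
Since $\alpha\le1/4$, this gives $g\ge\varepsilon^{-1}\ln\big(1+\frac1{8(\alpha+\eta)}\big)=\Omega(\Gamma)$. ∎

## Appendix E: Proof of Approximate Truthfulness

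*Proof of Claim 3.* An agent trades only at a price that is acceptable under its report. So a truthful agent never has negative utility.

Fix seller $i$ and the reports of the others. Let $F$ equal $(p-v_i^s)_+$ if the lottery number of $i$ is at most $\tau^s$, and $0$ otherwise. The seller's utility equals $F$ under truthful reporting, and is at most $F$ under any report.

The variable $F$ lies in $[0,V]$. For fixed $v_i^s$, it is a function of the price, the lottery numbers and the thresholds, which together are $(3\varepsilon,3\delta)$-DP by Appendix B.3. Integrating the privacy inequality over the events $\{F>z\}$ gives
$$\mathbb E[F\mid\text{misreport}]\le e^{3\varepsilon}\,\mathbb E[F\mid\text{truth}]+3\delta V\le\mathbb E[F\mid\text{truth}]+(e^{3\varepsilon}-1+3\delta)V.$$
The argument for buyers is the same. ∎
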